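# On the Largest Gap Between Separating Words and Separating Their Reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{sep}(w,x)$ be the size of a smallest deterministic finite automaton that accepts $w$ and rejects $x$, and let $w^R$ be the reversal of $w$. If $\operatorname{sep}(w^R,x^R)\le n$, then $\operatorname{sep}(w,x)\le 2^n$. We prove that this bound is attained up to a constant factor for every $n\ge2$, even by binary words that are cyclic shifts of each other. The best earlier lower bound, due to Nicol, was $2^{\Omega(n)}$.

## 1. Introduction

The *separating words problem* goes back to Goralčík and Koubek [6]. For distinct words $w$ and $x$, let $\operatorname{sep}(w,x)$ be the least number of states of a deterministic finite automaton (DFA) that accepts $w$ and rejects $x$. The problem is to estimate this number in terms of the length $\ell$ of the words. Robson [11] proved the bound $O(\ell^{2/5}(\log \ell)^{3/5})$, Chase [2] improved it to $O(\ell^{1/3}\log^7\ell)$, and a recent preprint [13] gives $\ell^{1/4+o(1)}$.

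Demaine, Eisenstat, Shallit and Wilson [3] asked how much $\operatorname{sep}(w,x)$ can change when both words are reversed. For $n\ge2$, put
$$M(n)=\max\{\operatorname{sep}(w,x) : w,x\in\{0,1\}^*,\ w\ne x,\ \operatorname{sep}(w^R,x^R)\le n\}.$$
The subset construction gives $M(n)\le 2^n$. Ebrahimnejad [5] showed that $M(n)-n$ is unbounded, using words for which the ratio of the two separation numbers is at least $2-o(1)$, and asked for a good upper bound on this ratio. Nicol [10] recently proved $M(n)=2^{\Omega(n)}$. His construction gives about $2^{n/2}$ over four letters, and his binary encoding loses a further constant factor in the exponent. In Theorem 17 we prove
$$M(n)=\Theta(2^n).$$
Thus reversal can reduce a separation number from $N$ to $\log_2N+O(1)$, and never below $\log_2 N$. The same words give the optimal order for the gap between deterministic and nondeterministic separation.

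Lower bounds on $\operatorname{sep}$ correspond to identities of full transformation monoids [1]. In this setting, Margolis and Steinberg [9] showed that the opposite of the full transformation monoid on $n$ points needs $2^n$ points to act faithfully. That result does not give a lower bound on $M(n)$, since a separating automaton may depend on the two words.

The proof has three parts. In subsection 2.2, we reduce the problem to a single automaton in which *pairs* of states determine subsets of an $n$-element set. We call the resulting structure a copy graph. This step adapts the minimal-image and pair-by-pair arguments of [5, 10]; related ideas appear in Sipser's lower bound for sweeping automata [12] and in the work of Kapoutsis, Královič and Mömke [8]. Counting pairs then gives only about $2^{n/2}$ states, which is the loss that occurs in [10]. Subsections 2.3–2.5 remove this loss by showing that a copy graph has $\Omega(2^n)$ vertices. Finally, subsection 2.6 passes to a binary alphabet at the cost of one state.

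## 2. Results

### 2.1. Preliminaries

All DFAs are complete. We write $[n]=\{1,\dots,n\}$, and $qu$ for the state reached from $q$ by the word $u$. The start state and the accepting states can be chosen freely. Hence $\operatorname{sep}(w,x)\le m$ if and only if $qw\ne qx$ for some state $q$ of some transition table with $m$ states.

**Definition 1.** For a finite set $R$, let $\Sigma_R$ be the alphabet whose letters are all the maps $R\to R$. For a word $u=f_1\cdots f_l$ over $\Sigma_R$, put $\varphi(u)=f_1\circ\cdots\circ f_l$.

Consider the table on $R$ in which the letter $f$ takes $i$ to $f(i)$. The word $u^R$ takes $i$ to $\varphi(u)(i)$, so
$$\varphi(w)\neq\varphi(x)\quad\Longrightarrow\quad \operatorname{sep}(w^R,x^R)\le |R|. \tag{1}$$

We first note that the bound $2^n$ can be lowered slightly.

**Proposition 2.** *Over any alphabet, if $n\ge3$ and $\operatorname{sep}(w^R,x^R)\le n$, then $\operatorname{sep}(w,x)\le 2^n-2$.*

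*Proof.* Take a DFA on $[n]$ that separates the reversals, and let $f_u:[n]\to[n]$ be the action of $u^R$. Then $f_w\ne f_x$. Let each letter $a$ act on $\mathbb F_2^n$ by $y\mapsto y\circ f_a+c_a$. Here $c_a=0$ if $f_a$ is a permutation. Otherwise, we choose $i\ne j$ with $f_a(i)=f_a(j)$ and let $c_a$ be the $i$th unit vector. In both cases, nonconstant vectors go to nonconstant vectors.

The words $w$ and $x$ act as affine maps with different linear parts, so they agree on at most $2^{n-1}<2^n-2$ vectors. Hence they act differently on some nonconstant vector. ∎

We will use Hoeffding's inequality [7] in the following form. Let $\emptyset\ne A\subseteq[n]$, and let $Z$ be uniform among all subsets of $[n]$, or among those of a given size. Then $|Z\cap A|$ exceeds its mean by at least $\theta$ with probability at most $\exp(-2\theta^2/|A|)$, and the same holds for the lower tail.

We also need some standard facts on permutation groups [4].

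- If $|U|\ge3$, then $\operatorname{Alt}(U)$ is $(|U|-2)$-transitive, and it is transitive on the subsets of $U$ of each size.
- If $|U|,|U'|\ge 3$ and $U\cap U'\neq\emptyset$, then $\operatorname{Alt}(U)$ and $\operatorname{Alt}(U')$ generate $\operatorname{Alt}(U\cup U')$.
- If the supports of two permutations share exactly one point, then their commutator is a 3-cycle on that point and one further point of each support.

### 2.2. From Automata to Copy Graphs

In this subsection, we replace the collection of all small automata by one labelled graph.

**Definition 3.** Consider a finite undirected graph with vertex set $V$, with loops allowed but no multiple edges, in which each edge is labelled by a subset of $[n]$. A *lift* of a map $f:[n]\to[n]$ is a map $F:V\to V$ such that, for each edge $\{v,v'\}$ with label $X$, the pair $\{F(v),F(v')\}$ is an edge with label $f^{-1}(X)$.

The graph is a *copy graph* if every map $f$ has a lift and some label is different from both $\emptyset$ and $[n]$. For $n\geq 2$, let $\mu(n)$ be the least number of vertices of a copy graph.

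If $F$ lifts $f$ and $F'$ lifts $f'$, then $F'\circ F$ lifts $f\circ f'$. Taking one vertex for each subset $X$, with a loop labelled $X$, shows that $\mu(n)\le2^n$.

**Lemma 4.** *Let $n\ge2$ and $R=[n]\cup\{\alpha,\beta\}$. There are words $w,x$ over $\Sigma_R$ with $\varphi(w)\ne\varphi(x)$ and $\operatorname{sep}(w,x)\ge\mu(n)$.*

*Proof.* Suppose that any two words with different values of $\varphi$ can be separated with $m$ states. We construct a copy graph with $m$ vertices.

Let $Q$ be the disjoint union of the state sets of all $m$-state tables over $\Sigma_R$. By assumption, words that act identically on $Q$ have the same value of $\varphi$.

Let $\rho$ fix $\alpha$ and $\beta$ and send all of $[n]$ to $\beta$. Among the words with $\varphi(e)=\rho$, choose one that minimizes $|Qe|$. Replacing $e$ by a power, we may assume that it acts idempotently on $Q$. Put $Y=Qe$.

Let $\mathcal A$ be the set of words all of whose letters fix $\alpha$ and $\beta$ and map $[n]$ into $[n]\cup\{\alpha\}$. For $u\in\mathcal A$, put
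$$Z(u)=\{j\in[n]:\varphi(u)(j)\ne\alpha\}.$$
Then $Z(uf)=f^{-1}(Z(u))$ for each letter $f\in\mathcal A$. Let $\kappa$ be the letter that sends $\alpha$ to $1$ and fixes everything else. We claim that, for $u\in\mathcal A$,
$$u\kappa e\text{ is injective on }Y\iff 1\notin Z(u). \tag{2}$$
If $1\notin Z(u)$, then $\varphi(eu\kappa e)=\rho$, and injectivity follows from the choice of $e$. If $1\in Z(u)$, then $\varphi(eu\kappa e)$ is constant. If $u\kappa e$ were also injective on $Y$, it would permute $Y$, and a power of $eu\kappa e$ would act on $Q$ exactly as $e$ does. This is impossible, since $\rho$ is not constant. This proves (2).

Call a pair $\{p,q\}\subseteq Q$ *fragile* if $pu'\kappa e=qu'\kappa e$ for some $u'\in\mathcal A$. For $u\in\mathcal A$, let $\mathcal F(u)$ be the set of pairs $\{p,q\}$ of distinct states of $Y$ such that $\{pu,qu\}$ is fragile. Clearly $\mathcal F(uu')\subseteq\mathcal F(u)$ for $u'\in\mathcal A$.

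For $j\in[n]$, let $c_j\in\mathcal A$ be the letter that sends all of $[n]$ to $j$. If $j\in Z(u)$, then $Z(uc_j)=[n]$. If $Z(u)$ is empty, then so is $Z(uu')$ for every $u'\in\mathcal A$. Hence (2) shows that $\mathcal F(u)$ is nonempty exactly when $Z(u)$ is.

Choose $u_0\in\mathcal A$ with $\mathcal F(u_0)$ nonempty and as small as possible, and fix $\{p,q\}\in\mathcal F(u_0)$. For $u\in\mathcal A$, the set $\mathcal F(u_0u)$ is either empty or equal to $\mathcal F(u_0)$. Applying this to $uc_j$ gives
$$j\in Z(u_0u)\iff \{pu_0uc_j,\ qu_0uc_j\}\text{ is fragile}.$$
Therefore the pair $\{pu_0u,qu_0u\}$ determines $Z(u_0u)$.

Some word merges $p$ and $q$, so they belong to the same table. On the $m$ states of that table, take the edges $\{pu_0u,qu_0u\}$ for $u\in\mathcal A$, with labels $Z(u_0u)$. A map $[n]\to[n]$ is lifted by the action of the letter of $\mathcal A$ that extends it. Finally, the letter that sends $1$ into $Z(u_0)$ and the rest of $[n]$ to $\alpha$ produces the label $\{1\}$. So this is a copy graph. ∎

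### 2.3. The Cells of a Vertex

In subsections 2.3–2.5, $n$ is sufficiently large, and we fix a copy graph with $|V|=\mu(n)\le 2^n$. All implied constants are absolute. We first show that every vertex is fixed by a large group.

**Lemma 5.** *If $F$ lifts a permutation $\pi$, then $F$ is a bijection and $F^{-1}$ lifts $\pi^{-1}$.*

*Proof.* The map $F_0=F^{n!}$ lifts the identity. The subgraph induced on $F_0(V)$ is a copy graph, with lifts $F_0\circ F'$, where $F'$ ranges over the original lifts. By minimality $F_0(V)=V$, so $F$ is a bijection. If $j$ is a common multiple of the orders of $F$ and $\pi$, then $F^{-1}=F^{j-1}$ lifts $\pi^{j-1}=\pi^{-1}$. ∎

**Definition 6.** For $v\in V$, let $P(v)$ be the group of permutations of $[n]$ that have a lift fixing $v$. A *cell* of $v$ is a maximal set $U$ with $|U|\ge3$ and $\operatorname{Alt}(U)\le P(v)$.

Put $\varepsilon=2^{-8000}$. A cell is *big* if it has at least $\varepsilon n$ points. Let $\Delta(v)$ be the set of points that lie in no big cell of $v$, and let $H(v)\le P(v)$ be the product of the groups $\operatorname{Alt}(U)$ over the big cells $U$.

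The cells of $v$ are disjoint, so at most $1/\varepsilon$ of them are big. If $F$ lifts a permutation $\pi$, then $P(F(v))=\pi^{-1}P(v)\pi$. Hence the cells of $F(v)$ are the sets $\pi^{-1}(U)$, where $U$ is a cell of $v$.

The next lemma uses Bochert's classical method for finding 3-cycles (see [4, Section 3.3]).

**Lemma 7.** *Every vertex $v$ satisfies $|\Delta(v)|\le n/1000$.*

*Proof.* Write $P=P(v)$. If lifts of $\pi$ and $\sigma$ agree at $v$, then $\pi\sigma^{-1}\in P$. So $P$ has index at most $|V|\le2^n$ in $S_n$.

Call $A\subseteq[n]$ *free* if $P\cap\operatorname{Sym}(A)$ is trivial. A free set satisfies $|A|!\le2^n$, and hence $|A|\le h:=\lceil2n/\log_2n\rceil$. Let $A$ be a maximal free set, and let $B$ be a maximal free subset of $[n]\setminus A$.

For each $i\notin A\cup B$, the group $P$ has elements supported in $A\cup\{i\}$ and in $B\cup\{i\}$ that both move $i$. Their commutator is a 3-cycle, which shows that $i$ lies in a cell meeting $A$.

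Partition $[n]$ into the cells and the remaining single points. Every part meets $A\cup B$, so there are at most $2h$ parts. Since $P$ permutes the parts $U$,
$$n!/2^n\le|P|\le(2h)!\prod_U|U|!\le 2^{5n}\prod_U|U|^{|U|}.$$
Using $n!\ge(n/4)^n$, we obtain $\prod_U(n/|U|)^{|U|}\le2^{8n}$. Each point of $\Delta(v)$ contributes a factor of at least $2^{8000}$ to this product, and the lemma follows. ∎

For a group $H\le S_n$ and a set $X\subseteq [n]$, write $X^H$ for the orbit of $X$ and $H_X$ for its setwise stabilizer. The following count limits what the cells of one endpoint of an edge can reveal about the other endpoint.

**Lemma 8.** *Let $\{v,v'\}$ be an edge with label $X$, let $H=H(v)$, and let $W$ be a union of big cells of $v'$. Then*
$$\binom n{|W|}\,|X^{H_W}|\;=\;|X^H|\cdot|W^{H_X}|\cdot\frac{\binom n{|W|}}{|W^H|}\;\le\;2^{n+1/\varepsilon}. \tag{3}$$
*Moreover, if $A$ is a nonempty union of big cells of $v$ and $\theta=|W\cap A|-|W||A|/n$, then*
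$$\binom n{|W|}\Big/|W^H|\ \ge\ \exp(2\theta^2/|A|). \tag{4}$$

*Proof.* For $\pi\in H_W$, take a lift $F$ of $\pi$ that fixes $v$. Then $\{v,F(v')\}$ has label $\pi^{-1}(X)$, and $W$ is a union of big cells of $F(v')$. Different labels at $v$ lead to different neighbours. So $W$ is a union of big cells of at least $|X^{H_W}|$ vertices.

Applying lifts of permutations, we see that the same holds for every set of size $|W|$. Each vertex is counted for at most $2^{1/\varepsilon}$ sets, which gives the inequality in (3). The equality holds because $|W^H||X^{H_W}|$ and $|X^H||W^{H_X}|$ both count the orbit of the pair $(X,W)$.

All members of $W^H$ meet $A$ in the same number of points, so (4) follows from Hoeffding's inequality. ∎

### 2.4. Roots and Balanced Walks

Our next goal is to show that, if $V$ is small, there is a set of vertices inside which we can walk forever while prescribing each label on $\Omega(n)$ fixed coordinates. We build it by induction on the length of the walk. Lemma 13 gains one step but uses up coordinates, and Lemmas 11 and 12 restore them.

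**Definition 9.** Let $I\subseteq[n]$. Every vertex is a *$0$-root on $I$*. A vertex is a *$(D+1)$-root on $I$* if, for every $Y\subseteq I$, it has an edge to a $D$-root on $I$ whose label $X$ satisfies $X\cap I=Y$.

A set $X$ is *balanced at $v$* if $0.49|U|\le|X\cap U|\le0.51|U|$ for every big cell $U$ of $v$. A walk $v_0,\dots,v_D$ is *balanced* if the label of $\{v_i,v_{i+1}\}$ is balanced at $v_i$ for every $i<D$.

**Proposition 10.** *If $v$ is a $D$-root on $I$, $f$ maps $J$ injectively into $I$, and $F$ lifts $f$, then $F(v)$ is a $D$-root on $J$.*

*Proof.* Use induction on $D$. Given $Y\subseteq J$, apply $F$ to an edge from $v$ to a $(D-1)$-root whose label meets $I$ in $f(Y)$. ∎

**Lemma 11.** *There is an absolute constant $s$ with the following property. If there is a $D$-root on a set of size $s$, then there is a balanced walk of length $D$.*

*Proof.* Put $\lambda=10^{-4}\varepsilon$, $t=\lfloor1/\lambda\rfloor+1$ and $s=2^t$. By Hoeffding's inequality, a uniformly random set is unbalanced at a given vertex with probability at most $2^{-\lambda n}$. Since $|V|2^{-\lambda tn}<1$, there are sets $X_1,\dots,X_t$ such that at each vertex at least one of them is balanced.

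Let $r_0$ be a $D$-root on $I$, where $|I|=s$. Identify $I$ with $\{0,1\}^t$, and put $Y_i=\{y\in I:y_i=1\}$. Define $f:[n]\to I$ by letting the $i$th bit of $f(j)$ record whether $j\in X_i$. Then $f^{-1}(Y_i)=X_i$. Let $F$ lift $f$.

Given a $(D-j)$-root $r_j$ with $j<D$, choose $X_i$ balanced at $F(r_j)$. Let $r_{j+1}$ be a $(D-j-1)$-root joined to $r_j$ by an edge whose label meets $I$ in $Y_i$. Then $\{F(r_j),F(r_{j+1})\}$ has label $X_i$. So the walk $F(r_0),\dots,F(r_D)$ is balanced. ∎

**Lemma 12.** *If there is a balanced walk of length $D$, then there is a $D$-root on a set of size $d:=\lfloor\varepsilon n/10\rfloor$.*

*Proof.* Let the walk be $v_0,\dots,v_D$. By backward induction, we construct a union $W_i$ of big cells of $v_i$ such that $|W_i|\ge5n/6$ and $v_i$ is a $(D-i)$-root on every subset of $W_i$ of size at most $d$. We start with $W_D=[n]\setminus\Delta(v_D)$.

Suppose that $W=W_{i+1}$ has been constructed. Let $X$ be the label of $\{v_i,v_{i+1}\}$, and let $H=H(v_i)$. Call a big cell $U$ of $v_i$ *good* if both $U\cap W\cap X$ and $(U\cap W)\setminus X$ have at least $|U|/10$ points. Let $W_i$ be the union of the good cells, and let $A$ be the union of the other big cells.

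The binary entropy of $0.49$ exceeds $0.999$. Since $X$ is balanced at $v_i$, Lemma 7 gives
$$|X^H|=\prod_U\binom{|U|}{|X\cap U|}\ge 2^{0.998n}\,n^{-O(1)}.$$
Also $|W\cap A|\le0.61|A|$, whereas $|W||A|/n\ge5|A|/6$. By (3) and (4),
$$\exp(2\cdot0.22^2|A|)\le 2^{0.002n}n^{O(1)}.$$
Hence $|A|\le0.03n$, and $|W_i|\ge5n/6$.

Now let $Y\subseteq I\subseteq W_i$ with $|I|\le d$. Every good cell $U$ satisfies $d\le|U|/10$. By multiple transitivity, some $\pi\in H$ maps $Y$ into $W\cap X$ and $I\setminus Y$ into $W\setminus X$. Let $F$ be a lift of $\pi$ that fixes $v_i$. The edge $\{v_i,F(v_{i+1})\}$ has label $\pi^{-1}(X)$, which meets $I$ in $Y$. Since $\pi(I)\subseteq W$, Proposition 10 shows that $F(v_{i+1})$ is a $(D-i-1)$-root on $I$. This completes the induction. ∎

**Lemma 13.** *Suppose that $|V|<2^{n-3s}$. If there is a $D$-root on a set of size $2s$, then there is a $(D+1)$-root on a set of size $s$.*

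*Proof.* There are a set $I$ of size $2s$, a $D$-root $r$ on $I$, and an edge $\{p_0,r\}$ whose label $X$ satisfies $|X\cap I|=s$. For $D\ge1$, this follows from the definition of a root. For $D=0$, apply a suitable lift to an edge whose label is neither $\emptyset$ nor $[n]$.

Write $I\cap X=\{a_1,\dots,a_s\}$ and $I\setminus X=\{b_1,\dots,b_s\}$. Choose $J=\{j_1,\dots,j_s\}$ disjoint from $I$. For $i=1,\dots,s$, we construct two maps $g_i^+,g_i^-$ and a vertex $p_i$ such that:

1. both maps fix $I\cup\{j_1,\dots,j_{i-1}\}$ pointwise;
2. $g_i^+(j_i)=a_i$ and $g_i^-(j_i)=b_i$;
3. each of the two maps has a lift that sends $p_{i-1}$ to $p_i$.

Let $K$ be the complement of $I\cup\{j_1,\dots,j_{i-1}\}$. For $Z\subseteq K$, let $g_Z$ send $Z$ to $a_i$, send $K\setminus Z$ to $b_i$, and fix all other points. Choose a lift of each $g_Z$. Since $2^{|K|}>|V|$, the lifts for two different sets $Z,Z'$ agree at $p_{i-1}$. We may assume that there is $j\in Z\setminus Z'$. Let $g$ send $j_i$ to $j$ and fix all other points. Then $g_i^+=g_Z\circ g$ and $g_i^-=g_{Z'}\circ g$ have the required properties.

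For $Y\subseteq J$, put $f_Y=g_1^\pm\circ\cdots\circ g_s^\pm$, where the $i$th sign is $+$ exactly when $j_i\in Y$. Then $f_Y$ maps $J$ injectively into $I$, satisfies $f_Y^{-1}(X)\cap J=Y$, and has a lift $F_Y$ with $F_Y(p_0)=p_s$. By Proposition 10, each $F_Y(r)$ is a $D$-root on $J$. The edges $\{p_s,F_Y(r)\}$ show that $p_s$ is a $(D+1)$-root on $J$. ∎

**Lemma 14.** *Suppose that $|V|<2^{n-3s}$. There are a set $I$ of size $d$ and a nonempty set $C_0\subseteq V$ such that, for every $v\in C_0$ and $Y\subseteq I$, some edge from $v$ to $C_0$ has a label that meets $I$ in $Y$.*

*Proof.* We have $d\ge2s$, and a root on a set is a root on its subsets. Applying Lemmas 13, 11 and 12 repeatedly, we obtain a $D$-root on a set of size $d$ for every $D$. By Proposition 10, we can use the same set $I$ for all $D$. The sets of $D$-roots on $I$ are nonempty and decrease with $D$, so two consecutive ones are equal. Take this set as $C_0$. ∎

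### 2.5. The Size of a Copy Graph

We now spread the $d$ free coordinates over all of $[n]$, and find a vertex with $\Omega(2^n)$ neighbours.

**Theorem 15.** *There is a constant $c_0>0$ such that $\mu(n)\ge c_02^n$ for all $n\ge2$.*

*Proof.* We may assume that $n$ is large and that $|V|<2^{n-3s}$. Take $I$ and $C_0$ from Lemma 14. Since $d=\Omega(n)$, we can choose $f:[n]\to I$ with fibres of size $O(1)$, and with a set $S$ of $\lfloor d/2\rfloor$ points each of which is a fibre by itself.

Let $\mathcal K$ be the family of unions of fibres, and let $C$ be the image of $C_0$ under a lift of $f$. For every $X\in\mathcal K$, every vertex of $C$ has an edge to $C$ with label $X$.

Say that $X$ *halves* a set $A$ if $|X\cap A|=|A|/2+O(\sqrt n)$. For uniformly random $X\in\mathcal K$, the number $|X\cap A|$ has mean $|A|/2$ and variance $O(n)$. By Chebyshev's inequality, any $O(1)$ given sets are halved by a single member of $\mathcal K$.

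Choose $v\in C$ with $k=|\Delta(v)|$ as small as possible, and put $H=H(v)$. Choose $X\in\mathcal K$ that halves $U$ and $U\cap S$ for every big cell $U$ of $v$. Then $X$ is balanced at $v$, and
$$|X^H|\ge2^{n-k}n^{-O(1)}. \tag{5}$$
Let $v'\in C$ be joined to $v$ by an edge with label $X$, and put $l=|\Delta(v')|$. We have $k\le l\le n/1000$.

*Step 1: $l=O(1)$.* Put $W=[n]\setminus\Delta(v')$. Consider a big cell $U$ of $v$, and let $j=|U\setminus W|$. We claim that the orbit of $X$ under $\operatorname{Alt}(U\cap W)$ has size at least $16^{-j}\binom{|U|}{|X\cap U|}$.

If $j>|U|/4$, this quantity is less than $1$. Otherwise, the orbit has size $\binom{|U\cap W|}{|X\cap U\cap W|}$. Delete the points of $U\setminus W$ one at a time. Each deletion multiplies the binomial coefficient by the current proportion of points on one side of $X$, which is at least $0.49-0.25>1/16$. This proves the claim.

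Multiplying over the big cells gives $|X^{H_W}|\ge16^{-l}|X^H|$. If $l>0$, then (3), (5), $k\le l$ and $\binom nl\ge(n/l)^l$ yield
$$\left(\frac n{32\,l}\right)^{l}\le n^{O(1)}.$$
Since $n/(32l)>30$, we get $l=O(\log n)$. Then $n/(32l)\ge\sqrt n$, and the same inequality gives $l=O(1)$. In particular, $k=O(1)$.

*Step 2: every big cell of $v'$ contains $\Omega(n)$ points of $S$.* Now let $W$ be a single big cell of $v'$. The three factors in the middle of (3) are all at least $1$. By (5) and Step 1,
$$|W^{H_X}|\le n^{O(1)}\qquad\text{and}\qquad\binom n{|W|}\Big/|W^H|\le n^{O(1)}. \tag{6}$$
Since $k=O(1)$, some big cell $U$ of $v$ contains $\Omega(n)$ points of $S$. By (4) and (6),
$$|W\cap U|=|W||U|/n+O(\sqrt{n\log n})=\Omega(n).$$
So one of the sets $U\cap X$ and $U\setminus X$, which we call $U'$, contains $\Omega(n)$ points of $W$.

We have $\operatorname{Alt}(U')\le H_X$, so (6) gives $\binom{|U'|}{|U'\cap W|}\le n^{O(1)}$. As $\binom{a+b}{a}\ge2^{\min(a,b)}$, it follows that $|U'\setminus W|=O(\log n)$. But $X$ halves $U\cap S$, so $|U'\cap S|=\Omega(n)$. Therefore $|W\cap S|\ge\gamma n$ for an absolute constant $\gamma>0$.

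*Step 3: $v'$ has at least $2^{n-l-1}$ neighbours.* Choose $X_0\in\mathcal K$ that halves $W\setminus S$ for every big cell $W$ of $v'$. We may change $X_0$ arbitrarily on the sets $W\cap S$ without leaving $\mathcal K$. By Step 2, we can thereby give the intersection with each $W$ any size within $\gamma n/3$ of $|W|/2$, independently for the different cells.

All the resulting sets are labels of edges at $v'$, because $v'\in C$. The labels at $v'$ are also invariant under $H(v')$. Hence they include every set $X'$ such that
$$X'\cap\Delta(v')=X_0\cap\Delta(v')\quad\text{and}\quad\big||X'\cap W|-|W|/2\big|\le\gamma n/3\ \text{ for every big cell }W\text{ of }v'.$$
By Hoeffding's inequality, there are at least $2^{n-l-1}$ such sets. Different labels lead to different neighbours, so $|V|\ge2^{n-l-1}=\Omega(2^n)$. ∎

### 2.6. Passing to a Binary Alphabet

A block encoding would multiply the number of states by a constant, and so change the base of the exponential. Instead, we generate all the letters from two maps on one more point.

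**Lemma 16.** *Let $|R|=r\ge3$. There is a morphism $h:\Sigma_R^*\to\{0,1\}^*$ such that, whenever $\varphi(w)\ne\varphi(x)$,*
$$\operatorname{sep}(h(w),h(x))\ge\operatorname{sep}(w,x)\qquad\text{and}\qquad\operatorname{sep}(h(w)^R,h(x)^R)\le r+1.$$

*Proof.* Identify $R$ with $[r]$. On $\{0,1,\dots,r\}$, let $a(i)=i+1\bmod(r+1)$. Let $b$ exchange $1$ and $2$, send $0$ to $2$, and fix all other points.

The maps $b$, $b\circ a$ and $b\circ a\circ a$ send $R$ into $R$. Their restrictions to $R$ are the transposition $(1\;2)$, the cycle $(2\;3\cdots r)$, and a map with image $R\setminus\{1\}$. The first two generate $\operatorname{Sym}(R)$, and so the three together generate all maps $R\to R$.

Identify the binary letters with $a$ and $b$. For each $f\in\Sigma_R$, choose a binary word $h(f)$ such that $\varphi(h(f))$ restricts to $f$. Then $\varphi(h(u))$ restricts to $\varphi(u)$ for every word $u$, and (1) gives the second inequality.

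For the first inequality, take a DFA that separates $h(w)$ and $h(x)$, and let each letter $f$ act on its states as $h(f)$ does. The resulting DFA separates $w$ and $x$. ∎

### 2.7. The Main Result

**Theorem 17.** *There is a constant $c>0$ such that, for every $n\ge2$, there are distinct binary words $w,x$, which are cyclic shifts of each other, with*
$$\operatorname{sep}(w^R,x^R)\le n\qquad\text{and}\qquad\operatorname{sep}(w,x)\ge c\,2^n.$$
*Consequently, $c\,2^n\le M(n)\le2^n-2$ for all $n\ge3$.*

*Proof.* Put $c=\min(c_0,1)/8$. For $n\le4$, the words $01$ and $10$ suffice.

Let $n\ge5$. By Lemma 4 and Theorem 15, applied with $n-3$, there are a set $R$ of size $n-1$ and words $w_0,x_0$ over $\Sigma_R$ such that
$$\varphi(w_0)\ne\varphi(x_0)\qquad\text{and}\qquad\operatorname{sep}(w_0,x_0)\ge c_02^{n-3}.$$
Choose $i\in R$ with $\varphi(w_0)(i)\ne\varphi(x_0)(i)$, and let $z$ be the constant map with value $i$. Put $w_1=w_0zx_0z$ and $x_1=x_0zw_0z$. These words are cyclic shifts of each other, and $\varphi(w_1)$ and $\varphi(x_1)$ are different constant maps.

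If $w_0$ and $x_0$ act identically in a table, then so do $w_1$ and $x_1$. Hence $\operatorname{sep}(w_1,x_1)\ge\operatorname{sep}(w_0,x_0)$. By Lemma 16, the words $w=h(w_1)$ and $x=h(x_1)$ have the required properties. The upper bound on $M(n)$ is Proposition 2. ∎

Let $\operatorname{nsep}(w,x)$ be the least number of states of a nondeterministic automaton that accepts $w$ and rejects $x$.

**Corollary 18.** *Among distinct binary words with $\operatorname{sep}(w^R,x^R)\le n$, the largest ratio $\operatorname{sep}(w,x)/\operatorname{sep}(w^R,x^R)$ is $\Theta(2^n/n)$. Among those with $\operatorname{nsep}(w,x)\le n$, the largest value of $\operatorname{sep}(w,x)$ is $\Theta(2^n)$.*

*Proof.* Both upper bounds follow from the subset construction. Both lower bounds follow from Theorem 17, since $\operatorname{nsep}(w,x)=\operatorname{nsep}(w^R,x^R)\le\operatorname{sep}(w^R,x^R)$, where the equality is from [3]. ∎

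## 3. Conclusion

We have determined the largest effect of reversal on separation up to a constant factor. In particular, the subset construction gives the correct order for the ratio asked about in [5].

Two questions remain. First, our constant $c$ is extremely small, and we do not know the exact value of $M(n)$, or whether $2^n-2$ is attained over a larger alphabet. Second, Nicol's words with $\operatorname{sep}(w,x)>N$ have length $N^{O(N)}$, while our proof gives no comparable bound. It would be interesting to know how short the words in Theorem 17 can be.
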